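# Short proofs of the detection thresholds for spiked Wigner and Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs, at full strength, of the main theorems of Perry, Wein, Bandeira and Moitra on the optimality of PCA. For non-Gaussian Wigner noise, one Hilbert-space inequality replaces a fourth-order expansion and its term-by-term estimates. It also removes the assumption that the prior is subgaussian. For the Wishart model, we show that their lower bound is the ordinary second moment evaluated at a weaker spike, times the cost of weakening it. This removes the Wishart density, the saddle-point calculation, and the separate treatments of overlaps near 1 and of spikes that are not unit vectors.

## 1. Results and previous work

The headline theorem of [PWBM], stated informally in their Section 4.1, consists of their Theorems 4.4 and 4.8. Their main Wishart result is Theorem 5.7. We prove all three.

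Throughout, the spike $x\in\mathbb R^n$ is drawn from a prior with $\|x\|\to1$ in probability. Let $x'$ be an independent copy of $x$, and put
$$
\alpha=\langle x,x'\rangle,\qquad 
\lambda^*=\sup\{\lambda\ge0:\ \mathbb E\,e^{n\lambda^2\alpha^2/2}=O(1)\}.
$$
We write $P$ and $Q$ for the laws of the data without and with the spike. Contiguity, written $Q\triangleleft P$, means that $P(A_n)\to0$ implies $Q(A_n)\to0$. It rules out consistent detection. Constants $C$ do not depend on $n$ and may change from line to line.

### The Wigner model

We observe
$$Y=W+\lambda\sqrt n\,xx^\top,$$
which is $\sqrt n$ times the matrix in [PWBM]. The noise $W$ is symmetric and independent of $x$, with independent entries on and above the diagonal. Off-diagonal entries have a density $p>0$ with mean 0 and variance 1. Put
$$f=-p'/p,\qquad F=\int (p')^2/p .$$

**Theorem 1** ([PWBM, Theorem 4.4], with weaker hypotheses). *Suppose that*
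$$
\tau(a,b)=\log\int\frac{p(z-a)\,p(z-b)}{p(z)}\,dz
$$
*is $C^4$ near $(0,0)$, and that the diagonal entries have a density $p_d>0$ with the same property. Suppose that $n^{1/4}\|x\|_\infty\to0$ in probability and that, for some constant $\kappa$, $n\|x\|_4^4\le\kappa$ with probability $1-o(1)$. Then $Q\triangleleft P$ for $0\le\lambda<\lambda^*/\sqrt F$.*

In [PWBM] the prior must be subgaussian and satisfy $\|x\|_q=O(n^{1/q-1/2})$ with probability $1-o(1)$ for $q=2,4,6,8$. The cases $q=4$ and $q=8$ alone imply our hypotheses.

**Theorem 2** ([PWBM, Theorem 4.8]). *Suppose that $p$ is $C^3$. Suppose that, for some even $q\ge2$, the functions $|f|,|f'|,|f''|$ are at most $C+z^q$ and $p$ has a finite moment of order $5q$. Suppose that $n^{1/4}\|x\|_\infty\to0$ in probability. Let $M_{ij}=f(Y_{ij})/\sqrt n$ for $i\ne j$, and $M_{ii}=0$. Then, in probability:*

* *if $0\le\lambda\le1/\sqrt F$, then $\lambda_{\max}(M)\to2\sqrt F$;*
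* *if $\lambda>1/\sqrt F$, then $\lambda_{\max}(M)\to\lambda F+1/\lambda$, and a top unit eigenvector $v$ satisfies $\langle v,x\rangle^2\to1-1/(\lambda^2F)$.*

The original assumes $\|x\|_\infty\le n^{-3/8-c}$ for some $c>0$, and gives the smaller value $(1-1/(\lambda\sqrt F))^2$ as a lower bound for the overlap.

### The Wishart model

Fix $\beta>-1$ and let $n/N\to\gamma$. Under $P$ we observe $N$ independent samples $y_1,\dots,y_N$ from $\mathcal N(0,I_n)$. Under $Q$, given $x$, their covariance is $I_n+\beta xx^\top$. If this matrix is not positive semidefinite, which has probability $o(1)$, we observe a failure symbol. Contiguity for the samples implies contiguity for the sample covariance matrix.

For $0<t<1$ define
$$
\Phi(t)=(1+\beta)\frac{t(w-t)}{1-t^2}+\frac12\log\frac{1-w^2}{1-t^2},
\qquad w=\sqrt{A^2+1}-A,\quad A=\frac{1-t^2}{2t(1+\beta)} .
$$

**Theorem 3** ([PWBM, Theorem 5.7]). *Let $\gamma^*>0$, and let $J$ be a real function such that, for each $t\in(0,1)$,*
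$$
\Pr(|\alpha|\ge t)\le e^{-nJ(t)+o(n)}\qquad\text{and}\qquad \gamma^*J(t)\ge\Phi(t).
$$
*Suppose also that one of the following holds:*

* *(i) $\beta^2/\gamma^*\le(\lambda^*)^2$;*
* *(ii) for some $C,T>0$, we have $\Pr(|\alpha|\ge t)\le Ce^{-nJ(t)}$ for all $n$ and all $t\in(0,T]$.*

*Then $Q\triangleleft P$ for every $\gamma>\gamma^*$.*

In [PWBM] the $o(n)$ term is also required to be uniform in $t$.

### Previous work

The proofs in [PWBM] are the only ones I know of Theorems 1 and 3 in their original generality.

For non-Gaussian noise, Kunisky [K] proved channel universality results that include the $\chi^2$-divergence, under his own conditions on the channel and prior. Chung, Lee and Lee [CLL] and Choo, Han and Lee [CHL] found the limit law of the log-likelihood ratio by graph expansions. This is finer than contiguity, but they assume symmetric smooth noise and i.i.d. or normalized i.i.d. priors. Limit laws for Wishart-type models are likewise known for special classes of priors [OMH, EJ, BM].

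The transformation in Theorem 2 was proposed in [LKZ]. Refinements of that theorem, including eigenvector asymptotics, appear in [JCL]. I claim no novelty for its statement.

### What is new

**Theorem 1.** The proof in [PWBM, Appendix F] expands $\tau$ to fourth order in two variables. It then separates the quadratic, cubic, quartic and diagonal terms, and bounds an exponential moment for each. The cubic terms are controlled by subgaussianity.

We linearize the likelihood ratio in $L^2$ instead. The nonlinear and diagonal terms together form one vector of bounded norm, which Lemma 5 discards. No cross term is ever estimated.

**Theorem 3.** The proof in [PWBM, Sections 5.5–5.6 and Appendices J–L] writes the truncated second moment as a triple integral against a $2\times2$ Wishart density. It applies Stirling's formula and optimizes the exponent. It needs a second argument near $|\alpha|=1$, monotonicity and derivative computations for $\Phi$, and a reduction to unit spikes that rests on two perturbation lemmas.

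We replace all of these by one change of measure, (6), and one algebraic identity, (8).

**Theorem 2.** Here the gain is modest: one trace estimate replaces the separate bounds on two error matrices. As in [PWBM], we use the classical theorem on the top eigenvalue of an ordinary spiked Wigner matrix. This is the only non-elementary result used in the three proofs.

## 2. The truncated second moment

We use the standard truncated second moment method (see, for example, [BI]). Let $L_x$ be the likelihood ratio, with respect to $P$, of the data given $x$. Let $G$ be a set of pairs (spike, data), and let $\mathbf 1_x$ indicate that $(x,\text{data})\in G$. The ratio $L_x$ need only exist for spikes that occur in $G$. Put
$$m(x,x')=\mathbb E_P[L_x\mathbf 1_x\,L_{x'}\mathbf 1_{x'}].$$

**Lemma 4.** *If $G$ has probability $1-o(1)$ in the spiked model and $\mathbb E\,m(x,x')=O(1)$, then $Q\triangleleft P$.*

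*Proof.* By Cauchy–Schwarz,
$$Q(A_n)\le o(1)+\mathbb E_P\big[\mathbf 1_{A_n}\mathbb E_x[L_x\mathbf 1_x]\big]\le o(1)+\sqrt{P(A_n)\,\mathbb E\,m}.\qquad\square$$

## 3. Proof of Theorem 1

**Lemma 5.** *Let $U,R$ be bounded, possibly dependent, random vectors in a separable real Hilbert space, with $\|R\|^2\le B$. Let $(U',R')$ be an independent copy of $(U,R)$. For every $\varepsilon>0$,*
$$
\mathbb E\,e^{\langle U+R,\,U'+R'\rangle}\le e^{(1+1/\varepsilon)B}\;\mathbb E\,e^{(1+\varepsilon)\langle U,U'\rangle}.
$$

*Proof.* Put $V=U+R$ and $Z=\sqrt\varepsilon\,U-R/\sqrt\varepsilon$. The cross terms cancel in
$$
\langle V,V'\rangle+\langle Z,Z'\rangle=(1+\varepsilon)\langle U,U'\rangle+(1+1/\varepsilon)\langle R,R'\rangle .
$$
Since $\langle R,R'\rangle\le B$, it suffices to show that $\mathbb E\,e^{\langle V,V'\rangle}\le\mathbb E\,e^{\langle V,V'\rangle+\langle Z,Z'\rangle}$. Expanding the exponential and using independence, as in the proof of the Schur product theorem,
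$$
\mathbb E\,e^{\langle V,V'\rangle+\langle Z,Z'\rangle}=\sum_{j,k\ge0}\frac{\big\|\mathbb E[V^{\otimes j}\otimes Z^{\otimes k}]\big\|^2}{j!\,k!}.
$$
Every term is nonnegative, and those with $k=0$ sum to $\mathbb E\,e^{\langle V,V'\rangle}$. $\square$

The next lemma is our only use of the smoothness of $\tau$. Let $\ell_a(z)=p(z-a)/p(z)-1$, a function of mean zero under $p$.

**Lemma 6.** *We have $f\in L^2(p)$ and $\|\ell_a-af\|_{L^2(p)}\le Ca^2$ for all sufficiently small $|a|$.*

*Proof.* The kernel $K(a,b)=\langle\ell_a,\ell_b\rangle=e^{\tau(a,b)}-1$ is $C^4$ near the origin and vanishes on both axes. Hence $K(a,b)=ab\,g(a,b)$, where
$$g(a,b)=\int_0^1\!\!\int_0^1(\partial_1\partial_2K)(ua,vb)\,du\,dv$$
is $C^2$. For small nonzero $a,b$,
$$
\Big\|\frac{\ell_a}a-\frac{\ell_b}b\Big\|^2=g(a,a)-g(a,b)-g(b,a)+g(b,b)=\int_a^b\!\!\int_a^b\partial_1\partial_2g\le C(a-b)^2 .
$$
So $\ell_b/b$ converges in $L^2(p)$ to some $s$ as $b\to0$, and $\|\ell_a/a-s\|\le C|a|$. In particular $(p(\cdot-b)-p)/b\to sp$ in $L^1(\mathbb R)$. Thus $p$ has weak derivative $-sp$, that is, $s=f$. $\square$

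*Proof of Theorem 1.* Put $a_{ij}=\lambda\sqrt n\,x_ix_j$. Choose $a_0>0$ so that Lemma 6 holds for $|a|\le a_0$, for both $p$ and $p_d$. The event
$$G=\{\,n\|x\|_4^4\le\kappa,\ \ \max_{i,j}|a_{ij}|\le a_0\,\}$$
depends only on $x$ and has probability $1-o(1)$.

For $x\in G$, define the vector
$$V=(\ell_{a_{ij}})_{i\le j}\ \in\ \bigoplus_{i<j}L^2(p)\oplus\bigoplus_iL^2(p_d),$$
where the diagonal coordinates are formed with $p_d$. Primes denote the same objects built from $x'$. For $x,x'\in G$, independence of the entries gives
$$
m(x,x')=\prod_{i\le j}\big(1+\langle V_{ij},V'_{ij}\rangle\big)\le e^{\langle V,V'\rangle}. \tag{1}
$$
Each factor is nonnegative, being the mean of a product of likelihood ratios. (This use of $1+u\le e^u$ also appears in [K].)

Let $U_{ij}=a_{ij}f$ for $i<j$, let $U_{ii}=0$, and put $R=V-U$. Then
$$
\langle U,U'\rangle=F\lambda^2n\sum_{i<j}x_ix_i'x_jx_j'\le\tfrac12F\lambda^2n\alpha^2 .
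$$
By Lemma 6,
$$
\|R\|^2\le C\sum_{i<j}a_{ij}^4+C\sum_ia_{ii}^2\le C(\lambda^4\kappa^2+\lambda^2\kappa)=:B .
$$
Apply Lemma 5 to $x$ conditioned on $G$, and multiply both sides by $\Pr(G)^2$. With (1), this gives
$$
\mathbb E\,m\le e^{(1+1/\varepsilon)B}\;\mathbb E\,e^{(1+\varepsilon)F\lambda^2n\alpha^2/2}.
$$
The right side is $O(1)$ once $\varepsilon$ is so small that $(1+\varepsilon)F\lambda^2<(\lambda^*)^2$. Lemma 4 finishes the proof. $\square$

## 4. Proof of Theorem 2

We use the following special case of [PRS, Theorem 1.1]. Let $\sqrt n\,H$ be symmetric with zero diagonal. Let its entries above the diagonal be i.i.d. from a fixed law with mean 0, variance $\sigma^2$ and finite fifth moment. For deterministic unit vectors $u$ and fixed $\theta\ge0$, in probability,
$$
\lambda_{\max}(H+\theta uu^\top)\to\Lambda(\theta):=\begin{cases}2\sigma,&\theta\le\sigma,\\ \theta+\sigma^2/\theta,&\theta>\sigma.\end{cases} \tag{2}
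$$

Since $x$ is independent of $W$, we may take $x$ deterministic, with $\|x\|\to1$ and $\|x\|_\infty=o(n^{-1/4})$. Then $a_{ij}=\lambda\sqrt n\,x_ix_j\to0$ uniformly, and $S:=\sum_ix_i^4=o(n^{-1/2})$.

Let $\xi$ have density $p$. The functions $p$ and $fp$ are integrable and have integrable derivatives, so these derivatives integrate to zero. This gives
$$\mathbb Ef(\xi)=0,\qquad \mathbb Ef'(\xi)=\mathbb Ef(\xi)^2=F.$$
Also $\mathbb E|f(\xi)|^5<\infty$. Hence (2) applies, with $\sigma^2=F$, to the matrix with off-diagonal entries $H_{ij}=f(W_{ij})/\sqrt n$.

Put $D_{ij}=f(W_{ij}+a_{ij})-f(W_{ij})-Fa_{ij}$ for $i\ne j$, and $D_{ii}=0$. Taylor's theorem and the polynomial bounds on $f'$ and $f''$ give
$$\mathbb ED_{ij}^4\le Ca_{ij}^4,\qquad|\mathbb ED_{ij}|\le Ca_{ij}^2 .$$
Consider a nonzero term of $\operatorname{tr}D^4=\sum D_{ij}D_{jk}D_{kl}D_{li}$. If $i=k$ or $j=l$, we bound its mean by Cauchy–Schwarz. Otherwise its four indices are distinct and its four factors are independent. Therefore
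$$
\mathbb E\operatorname{tr}D^4\le C\sum_{i,j,l}a_{ij}^2a_{il}^2+C\sum_{i,j,k,l}a_{ij}^2a_{jk}^2a_{kl}^2a_{li}^2\le C(n^2S+n^4S^4)=o(n^2).
$$
So $\|D\|/\sqrt n\to0$ in probability, in operator norm. With $\theta=\lambda F$ and $u=x/\|x\|$,
$$
M=H+\theta xx^\top-\theta\operatorname{diag}(x_i^2)+D/\sqrt n=H+\theta uu^\top+o_{\Pr}(1)
$$
in operator norm. The eigenvalue statements now follow from (2).

For the eigenvector we use the standard convexity argument. Let $\theta>\sqrt F$. For each small fixed $h$ of either sign,
$$
h\langle v,u\rangle^2\le\lambda_{\max}(M+huu^\top)-\lambda_{\max}(M)\ \longrightarrow\ \Lambda(\theta+h)-\Lambda(\theta).
$$
Letting $h\to0$ from both sides gives $\langle v,u\rangle^2\to\Lambda'(\theta)=1-1/(\lambda^2F)$. $\square$

## 5. Proof of Theorem 3

The case $\beta=0$ is trivial, so let $\beta\ne0$.

### Step 1: change the spike strength

When $1+b\|x\|^2>0$, the likelihood ratio for covariance $I_n+bxx^\top$ is
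$$
L_{b,x}=\exp\Big\{\frac N2\Big[\frac{b\,T_x}{1+b\|x\|^2}-\log(1+b\|x\|^2)\Big]\Big\},\qquad T_x=\frac1N\sum_k\langle y_k,x\rangle^2 . \tag{3}
$$
Under that covariance, $NT_{x'}$ has the law of $(\|x'\|^2+b\alpha^2)\chi_N^2$. The formula $\mathbb Ee^{u\chi^2_N/2}=(1-u)^{-N/2}$, for $u<1$, then gives the familiar identity
$$
\mathbb E_P[L_{b,x}L_{b,x'}]=(1-b^2\alpha^2)^{-N/2}\qquad(|b\alpha|<1). \tag{4}
$$

In the spiked model, $\|x\|^2\to1$ and $T_x\to1+\beta$ in probability. So if $\delta_n\to0$ slowly enough, the event
$$G=\{\,|\|x\|^2-1|\le\delta_n,\ \ |T_x-(1+\beta)|\le\delta_n\,\}$$
has probability $1-o(1)$. This is essentially the truncation used in [PWBM]. By Lemma 4, with $L_x=L_{\beta,x}$, it suffices to show that $\mathbb E\,m=O(1)$. We need only consider $x,x'$ that satisfy the norm constraint in $G$, since $m=0$ otherwise. In particular $|\alpha|\le1+\delta_n$.

Fix any $b>-1$ and put $\rho=(1+\beta)/(1+b)$. Substituting $\|x\|^2=1+o(1)$ and $T_x=1+\beta+o(1)$ into (3) shows that, uniformly on $G$,
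$$
L_{\beta,x}=L_{b,x}\,\exp\Big\{\frac N2\big(\rho-1-\log\rho+o(1)\big)\Big\}. \tag{5}
$$
Use (5) for both $x$ and $x'$, drop the indicators, and apply (4). Uniformly over pairs with $|b\alpha|<1$,
$$
m(x,x')\le e^{N\Psi(b,|\alpha|)+o(N)},\qquad \Psi(b,t):=\rho-1-\log\rho-\tfrac12\log(1-b^2t^2). \tag{6}
$$

### Step 2: choose $b$

The formula for $w$ is continuous on $(0,1]$, with $0<w<1$ for $t<1$ and $w=1$ at $t=1$. Put
$$b(t)=\frac{\beta}{1+(1+\beta)tw}\qquad(0<t\le1).$$
(This value is found by solving $\partial_b\Psi=0$, but we do not need that fact.) The function $b(t)$ is continuous, lies strictly between $0$ and $\beta$, and tends to $\beta$ as $t\to0$.

For $t<1$, the equation $w^2+2Aw=1$ gives
$$
1+\beta=\frac{w(1-t^2)}{t(1-w^2)},\qquad \beta=\frac{(w-t)(1+wt)}{t(1-w^2)},\qquad 1+(1+\beta)tw=\frac{1-w^2t^2}{1-w^2}. \tag{7}
$$
Hence, at $b=b(t)$,
$$
bt=\frac{w-t}{1-wt},\qquad \rho=\frac{1-wt}{1-w^2},\qquad 1-b^2t^2=\frac{(1-w^2)(1-t^2)}{(1-wt)^2}>0 .
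$$
It follows that
$$\rho-1=(1+\beta)\frac{t(w-t)}{1-t^2},\qquad \rho^2(1-b^2t^2)=\frac{1-t^2}{1-w^2},$$
and so
$$
\Psi(b(t),t)=\Phi(t). \tag{8}
$$
Since $|b(1)|=|\beta|/(2+\beta)<1$, identity (8) extends $\Phi$ continuously to $(0,1]$. Since $\rho-1-\log\rho\ge0$, it also gives
$$
\Phi(t)\ge\tfrac12b(t)^2t^2>0\qquad(0<t\le1). \tag{9}
$$

### Step 3: small overlaps

As in [PWBM], these need no truncation. Fix $\mu,\nu$ with $\beta^2/\gamma<\mu<\nu<\beta^2/\gamma^*$. If $\varepsilon>0$ is small and $n$ is large, (4) gives
$$m(x,x')\le(1-\beta^2\alpha^2)^{-N/2}\le e^{\mu n\alpha^2/2}\qquad\text{for }|\alpha|\le\varepsilon .$$

Under (i), we have $\mu<(\lambda^*)^2$, so the right side has bounded mean.

Under (ii), use (9) and $b(t)\to\beta$ to shrink $\varepsilon\le T$ until $J(t)\ge\nu t^2/2$ on $(0,\varepsilon]$. The variable $Z=\frac12n\alpha^2\,\mathbf 1_{|\alpha|\le\varepsilon}$ then satisfies $\Pr(Z\ge z)\le Ce^{-\nu z}$ for all $z>0$. Thus $\mathbb Ee^{\mu Z}\le1+C\mu/(\nu-\mu)$.

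In both cases, $\mathbb E[m\,\mathbf 1_{|\alpha|\le\varepsilon}]=O(1)$.

### Step 4: all other overlaps

Fix $t\in[\varepsilon,1]$ and $b=b(t)$. By (8) and (9), $\Psi(b,t)<(\gamma/\gamma^*)\Phi(t)$. By continuity, there are $0<t_-<t<t_+$ with $|b|t_+<1$ and
$$\Psi(b,t_+)<(\gamma/\gamma^*)\,\Phi(t_-)\le\gamma J(t_-).$$
Here $t_+$ may exceed 1. Since $\Psi(b,\cdot)$ is increasing and $n/N\to\gamma$, (6) gives
$$
\mathbb E[m\,\mathbf 1_{t_-<|\alpha|<t_+}]\le\exp\{N\Psi(b,t_+)-nJ(t_-)+o(n)\}\to0 .
$$
Finitely many of the open intervals $(t_-,t_+)$ cover $[\varepsilon,1]$. They therefore cover $[\varepsilon,1+\delta_n]$ for large $n$. Together with Step 3, this gives $\mathbb E\,m=O(1)$. $\square$

## 6. The sharp thresholds

We finish by recovering the sharp thresholds of [PWBM] for the uniform priors on $\{\pm n^{-1/2}\}^n$ and on the unit sphere.

Both priors satisfy the norm hypotheses of Theorems 1 and 2. For the sphere, this follows by writing $x$ as a normalized Gaussian vector. Both also satisfy
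$$\mathbb Ee^{u\alpha}\le e^{u^2/2n}\qquad(u\in\mathbb R),$$
because $\alpha$ is symmetric and its even moments are at most those of $\mathcal N(0,1/n)$. With an independent standard Gaussian $g$ and $\lambda<1$,
$$\mathbb Ee^{n\lambda^2\alpha^2/2}=\mathbb Ee^{\lambda\sqrt n\,g\alpha}\le\mathbb Ee^{\lambda^2g^2/2}=(1-\lambda^2)^{-1/2}.$$
Hence $\lambda^*\ge1$.

**Wigner.** For noise satisfying the hypotheses of Theorems 1 and 2, the detection threshold is therefore exactly $1/\sqrt F$. For Gaussian noise $F=1$, which gives the PCA threshold. For any other such noise $F>1$, by the equality case of the Cramér–Rao inequality, and PCA is suboptimal.

**Wishart with $\beta>0$.** Chernoff's bound allows $J(t)=t^2/2$. By (7), $w>t$. The function $h(r)=\frac12\log(1-r^2)$ has $h'(t)=-t/(1-t^2)$ and $h''\le-(1-t^2)^{-2}$ on $[t,1)$. With $z=(w-t)/(1-t^2)$, Taylor's theorem gives
$$\Phi(t)=(1+\beta)tz+h(w)-h(t)\le\beta tz-\tfrac12z^2\le\tfrac12\beta^2t^2 .$$
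So Theorem 3 applies with $\gamma^*=\beta^2$. Consistent detection is impossible for $0<\beta<\sqrt\gamma$, which matches the PCA threshold [BS].
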